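\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{restated}{Main Theorem Restated}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Diff}{\mathrm{Diff}^2_{Leb}(\mathbb{T}^4)}

\title{A Short Proof of the Stable Ergodicity\\ of Berger--Carrasco's Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Obata's theorem that Berger--Carrasco's example is
$C^2$-stably ergodic, and in fact stably Bernoulli. The only external input is
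classical Pesin theory. The action of the derivative on bivectors yields both the
non-zero Lyapunov exponents and the large invariant manifolds required by the Hopf
argument. We need neither a center foliation nor an estimate on the size of local
Pesin manifolds.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A volume-preserving diffeomorphism of a compact manifold is ergodic when the Birkhoff
averages of each continuous function are constant almost everywhere. The usual way to
verify this goes back to Hopf \cite{hopf} and Anosov \cite{anosov}: forward averages are
constant on stable manifolds, backward averages are constant on unstable manifolds, and
one links typical points through such manifolds. Pesin \cite{pesin} made this argument
available whenever the Lyapunov exponents do not vanish, but his manifolds may be too
small to link all typical points. For partially hyperbolic systems the link is most often
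supplied by accessibility, as in \cite{bw}.

Berger and Carrasco \cite{bc} coupled the standard map with an Anosov automorphism.
They obtained a partially hyperbolic diffeomorphism whose two dimensional center has no
dominated splitting and robustly carries one exponent of each sign.

\begin{definition}
A volume-preserving diffeomorphism is {\bf $C^2$-stably ergodic} if all volume-preserving
diffeomorphisms sufficiently $C^2$-close to it are ergodic. It is {\bf Bernoulli} if,
with the normalized volume, it is isomorphic to a Bernoulli shift.
\end{definition}

Our purpose is to give a new proof of the following result.

\begin{maintheorem}[Obata \cite{obata}]
Berger--Carrasco's example is $C^2$-stably ergodic.
\end{maintheorem}

The proof in \cite{obata} sharpens the exponent estimate of \cite{bc} by counting good
and bad pieces of unstable curves. It then obtains center curves of definite size from
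the Pliss lemma and a quantitative stable manifold theorem of Crovisier and Pujals.
To produce intersections, it uses the persistence of the center foliation, the
$C^1$-regularity of strong holonomies and the density of orbits of center leaves.
Recently Cooper \cite{cooper} gave a general criterion for stable ergodicity of
dynamically coherent systems that are expanding on average. Carrasco, Obata, Saghin and
Yang \cite{cosy} develop the theory of this property and check it for the example
(see Section 1.4 and Proposition 9.5 there).

The proof below uses none of these tools, nor the theorem of \cite{bc}. It treats the
example and its perturbations at once, and it quotes only the general facts of Pesin
theory listed in section \ref{s.pesin}.

\subsection*{The example and the precise statement}

Let $\T^2=\R^2/2\pi\Z^2$, let $A\in SL(2,\Z)$ be hyperbolic and let $N$ be a positive
integer. Put $\phi(x)=2x+N\sin x$ and write $(\cdot)_1$ for the first coordinate in
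$\T^2$. The example is the diffeomorphism of $\T^4=\T^2\times\T^2$ given by
\[
f_N(x,y,z,w)=\big(\phi(x)-y+(A^N(z,w))_1,\ x,\ A^{2N}(z,w)\big).
\]
It belongs to the space $\Diff$ of $C^2$-diffeomorphisms preserving the normalized
Lebesgue measure $Leb$.

\begin{restated}
For every sufficiently large $N$ there is a neighborhood $\U_N$ of $f_N$ in $\Diff$
all of whose elements are ergodic and Bernoulli.
\end{restated}

Denote by $\chi_1\ge\chi_2\ge\chi_3\ge\chi_4$ the Lyapunov exponents at a point. We will
need to know that $\chi_2>0>\chi_3$. Our argument gives the following bound, which
improves the bounds $c\log N$ of \cite{bc} and $(1-\delta)\log N$ of \cite{obata}.

\begin{proposition}\label{p.exponents}
There is an absolute constant $C$ such that, for $N$ large and $\U_N$ small, every
$g\in\U_N$ satisfies $\chi_2\ge\log N-C$ and $\chi_3\le-\log N+C$ almost everywhere.
\end{proposition}

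\subsection*{Strategy of the proof}

As in \cite{obata}, we show that typical unstable and stable manifolds become large, in
transverse cones, and then apply the Hopf argument. The difference is that we do not ask
them to be large \emph{near a typical point}. Inside a given unstable manifold we choose
one exceptional point, at which the tangent plane is nearly horizontal and whose forward
orbit stays away from the critical set $\{\cos x=0\}$. The dynamics is uniformly
hyperbolic along this orbit, so a disc around the point, however small, grows to a
definite size.

To find this point we iterate strongly expanded curves that carry a field of bivectors.
Along such a curve the field becomes almost constant, while $x$ moves at almost unit
speed. This lets us choose $x$ so as to make the plane horizontal. It also lets us average
over $x$, which gives proposition \ref{p.exponents}: in a suitably weighted norm, a
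negative moment of the growth contracts in a single step.

Several ideas are borrowed. Slowly varying fields along unstable curves and the time
reversal symmetry come from \cite{bc}; we use bivectors in place of center vectors, so
that no invariant bundle is needed. Carrasco and Obata \cite{co} grow curves around
orbits that avoid the critical set in order to prove robust topological mixing, in the
spirit of the SH property \cite{ps,pineyrua}. They work inside an open set, where the
initial direction can be chosen freely, whereas a Pesin manifold imposes its tangent
planes. The point that global Pesin manifolds matter more than local ones was stressed by
Andersson \cite{andersson}. Fractional moments are a familiar device for strongly random
systems, see \cite{am}, and large exponents for randomly perturbed standard maps were
obtained in \cite{bxy}.

\subsection*{Organization of the paper}

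Section \ref{s.prelim} recalls Pesin theory and contains the basic estimates.
Sections \ref{s.size} and \ref{s.hopf} prove the main theorem assuming proposition
\ref{p.exponents}. That proposition is proved in section \ref{s.exponents}, which depends
only on section \ref{s.prelim}.

\section{Preliminaries}\label{s.prelim}

\subsection{Pesin's theory}\label{s.pesin}

Let $g\in\Diff$. By Oseledets' theorem the exponents exist almost everywhere, and
$\chi_1$ and $\chi_1+\chi_2$ are the exponential growth rates of the norms of $Dg^n$ and
$\wedge^2Dg^n$. If $\chi_2>0>\chi_3$ almost everywhere, then at almost every $p$ the
tangent space splits into planes $E^u_p\oplus E^s_p$, which $Dg^n(p)$ respectively expands
and contracts exponentially as $n\to+\infty$. Let $W^s(p)$ be the set of $q$ such that
$d(g^n(p),g^n(q))\to0$ exponentially as $n\to+\infty$, and define $W^u(p)$ likewise with
$g^{-1}$.

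The next theorem is due to Pesin \cite{pesin}. For the $C^2$-regularity in item 1 see Pugh
and Shub \cite{pughshub}, and for a textbook account see \cite[Chapters 7--9]{bp}.

\begin{theorem}\label{t.pesin}
Let $g\in\Diff$ satisfy $\chi_2>0>\chi_3$ almost everywhere. There is an invariant set
$\mathcal R$ of full measure, on which the above splitting exists, such that:
\begin{enumerate}
\item For $p\in\mathcal R$, the sets $W^s(p)$ and $W^u(p)$ are immersed $C^2$-surfaces,
tangent at $p$ to $E^s_p$ and $E^u_p$. If $q\in W^s(p)$, the distance from $g^n(q)$ to
$g^n(p)$ inside $W^s(g^n(p))$ tends to zero.
\item Up to a null set, $\mathcal R$ is a countable union of sets called Pesin blocks. On
each block there are discs $W^s_{loc}(p)\subset W^s(p)$, centered at $p$ and of uniform
size, which depend continuously on $p$ in the $C^1$-topology. The holonomy along these
discs between two transversals sends sets of positive area to sets of positive area.
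\item A set of zero volume meets $W^u(p)$ in a set of zero area, for almost every $p$.
\item If $g^k$ is ergodic for every $k\ge1$, then $g$ is Bernoulli.
\end{enumerate}
\end{theorem}

\subsection{Coordinates for Berger--Carrasco's example}\label{s.coordinates}

From now on $N$ is large, and the constants implicit in $O(\cdot)$ are absolute. Let
$\lambda^{-1}$ and $\lambda$, with $|\lambda|<1$, be the eigenvalues of $A$. The eigenlines
have irrational slope, so there are corresponding eigenvectors $\xi^u$ and $\xi^s$ with
first coordinate $1$. Put $L=\lambda^{-2N}$, so that $L\ge N^6$. On the universal cover we
use the linear coordinates $(u,a,b,s)$ defined by
\[
x=u+a,\qquad y=s+b,\qquad (z,w)=\lambda^{-N}(u\,\xi^u+s\,\xi^s),
\]
with basis $e_u,e_a,e_b,e_s$ and maximum norm $|\cdot|$. Then $\T^4=\R^4/\Gamma$ for a
lattice $\Gamma$, and
\begin{equation}\label{e.lattice}
\text{every point of $\R^4$ is at distance at most $\pi$ from $\Gamma$.}
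\end{equation}
Indeed, translating $(z,w)$ into $[0,2\pi]^2$ makes $u$ and $s$ small. Translating $x$ and
$y$ by multiples of $2\pi$ then brings $a$ and $b$ into $[-\pi,\pi]$ without changing $u$
and $s$.

Since $(A^N(z,w))_1=Lu+s$, the map $f_N$ lifts to
\[
F(u,a,b,s)=\big(Lu,\ \phi(u+a)-b,\ u+a-s/L,\ s/L\big).
\]
With $\Omega=\phi'(x)=N\cos x+2$, its derivative is
\begin{equation}\label{e.DF}
DF\,v=\big(Lv_u,\ \Omega(v_u+v_a)-v_b,\ v_u+v_a-v_s/L,\ v_s/L\big).
\end{equation}
Substitution shows that $RF^{-1}R=F$, where $R(u,a,b,s)=(s,b,a,u)$.

For $g\in\U_N$ we also write $g$ for its lift close to $F$. The neighborhood $\U_N$ is
chosen after $N$, so we may assume that both $g$ and $Rg^{-1}R$ are as close to $F$ as we
wish, in the uniform $C^2$-norm on $\R^4$. Our estimates on exponents and on unstable
manifolds use only this closeness, and not the lattice. They therefore apply also to
$Rg^{-1}R$, acting on $\R^4/R\Gamma$. We refer to this as \emph{symmetry}.
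By \eqref{e.DF},
\begin{equation}\label{e.Dg}
Dg(p)\,v=Lv_ue_u+O(N)|v|.
\end{equation}

\subsection{Bivectors and adapted curves}

Write a bivector $\omega\in\wedge^2\R^4$ as $(\omega_1,\omega_2,\omega_*)$. Here $\omega_1$
and $\omega_2$ are the coefficients of $e_u\wedge e_a$ and $e_u\wedge e_b$, and
$\omega_*\in\R^4$ collects the other four coefficients. Define a norm and an open cone by
\[
\|\omega\|=\max\Big\{|\omega_1|,\ \frac{|\omega_2|}{2N},\ |\omega_*|\Big\},
\qquad \K=\{\omega:|\omega_*|<\|\omega\|\}.
\]
Consider the linear maps
\[
M(p)=L^{-1}\wedge^2Dg(p),\qquad
B(x)\,\omega=\big((N\cos x+2)\omega_1-\omega_2,\ \omega_1,\ 0\big).
\]
By \eqref{e.DF}, the map $\wedge^2DF$ sends $e_u\wedge e_a$ to
$L\,e_u\wedge(\Omega e_a+e_b)$, and $e_u\wedge e_b$ to $-L\,e_u\wedge e_a+e_a\wedge e_b$.
The images of the other four basis bivectors are $O(1)$, and so are their derivatives with
respect to the point. Since $N/L\le N^{-5}$, for $\U_N$ small we get
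\begin{equation}\label{e.M}
\begin{gathered}
\|M(p)-B(x(p))\|=O(N^{-5}),\\
\|M(p)\|=O(N),\qquad \|M(p)-M(q)\|=O(N)|p-q|.
\end{gathered}
\end{equation}

The weight $2N$ in the norm is chosen for the following lemma.

\begin{lemma}\label{l.B}
If $\omega\in\K$ and $\|\omega\|=1$, then
\[
\min_x\|B(x)\omega\|\ge\frac1{2N},\qquad
\max_x|(B(x)\omega)_1|\ge\frac N2,\qquad
\int_0^{2\pi}\|B(x)\omega\|^{-1/3}dx=O(N^{-1/3}).
\]
\end{lemma}

\begin{proof}
Either $|\omega_2|=2N$ or $|\omega_1|=1$. In the first case
$|(B(x)\omega)_1|\ge 2N-(N+2)\ge N/2$ for all $x$, which gives all three claims.

In the second case $|(B(x)\omega)_2|=1$ and $|(B(x)\omega)_1|=N|\cos x-c|$ for some
$c\in\R$. This gives the first two claims. As $\arccos$ is $\frac12$-H\"older, the set
$\{x\in[0,2\pi]:|\cos x-c|\le r\}$ has measure $O(r^{1/2})$, uniformly in $c$. Hence
\[
\int_0^{2\pi}|\cos x-c|^{-1/3}dx\le 2\pi+\int_1^\infty O(t^{-3/2})\,dt=O(1).\qedhere
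\]
\end{proof}

The first claim and \eqref{e.M} show that the cone $\K$ is strictly invariant:
\begin{equation}\label{e.cone}
\|M(p)\omega\|\ge\frac{\|\omega\|}{3N}\quad\text{and}\quad
|(M(p)\omega)_*|\le\frac12\|M(p)\omega\|\qquad\text{for }\omega\in\K.
\end{equation}

\begin{definition}
A {\bf framed curve} is a pair $(\gamma,\omega)$ defined on a non-degenerate compact
interval $I$, where $\gamma:I\to\R^4$ is $C^1$, $\omega:I\to\K$ is Lipschitz, and
\[
u(\gamma(t))=t,\qquad |\gamma'(t)-e_u|\le1,\qquad \|\omega(t)\|=1.
\]
Its {\bf length} is $|I|$. It is {\bf adapted} if $|\gamma'-e_u|\le N^{-3}$ and
$\Lip(\omega)\le N^{-3}$.
\end{definition}

Given a framed curve, put $\tau(t)=u(g(\gamma(t)))$. By \eqref{e.Dg} we have
$L/2\le\tau'\le2L$. The {\bf image} of $(\gamma,\omega)$ is the pair defined on $\tau(I)$ by
\[
\tilde\gamma(\tau(t))=g(\gamma(t)),\qquad
\tilde\omega(\tau(t))=\frac{M(\gamma(t))\omega(t)}{\|M(\gamma(t))\omega(t)\|}.
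\]

\begin{lemma}\label{l.adapted}
The image of a framed curve is a framed curve, at least $L/2$ times as long. The image of
an adapted curve is adapted, and every framed curve becomes adapted after finitely many
iterations.
\end{lemma}

\begin{proof}
By \eqref{e.Dg}, $|\tilde\gamma'-e_u|=O(N/L)\le N^{-3}$. By \eqref{e.cone},
$\tilde\omega$ takes values in $\K$. By \eqref{e.M}, the map
$t\mapsto M(\gamma(t))\omega(t)$ has Lipschitz constant $O(N)(1+\Lip(\omega))$.
Normalizing multiplies this by at most $6N$, by \eqref{e.cone}, and reparametrizing
multiplies it by at most $2/L$. Therefore
\[
\Lip(\tilde\omega)\le O(N^{-4})(1+\Lip(\omega))\le N^{-3}\max\{1,\Lip(\omega)\},
\]
and the lemma follows.
\end{proof}

Along an adapted curve of length at most $2\pi$, the coordinate $a$ and the bivector
$\omega$ stay within $O(N^{-3})$ of their initial values $a^0$ and $\omega^0$. Since
$x=u+a$ and $B$ is $N$-Lipschitz, \eqref{e.M} gives
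\begin{equation}\label{e.freeze}
\|M(\gamma(t))\omega(t)-B(t'+a^0)\omega^0\|=O(N^{-2})
\qquad\text{for } t\in I,\ |t'-t|\le N^{-3}.
\end{equation}

\section{Cone estimates and large invariant manifolds}\label{s.size}

Fix $g\in\U_N$. By proposition \ref{p.exponents}, theorem \ref{t.pesin} applies to $g$.
The goal of this section is the following.

\begin{proposition}\label{p.intersect}
For any $p,q\in\mathcal R$ and all large $n$, the surfaces $g^n(W^u(p))$ and
$g^{-n}(W^s(q))$ have a point of transverse intersection in $\T^4$.
\end{proposition}

We work with lifts to $\R^4$, and write $v^+=(v_u,v_a)$ and $v^-=(v_b,v_s)$. A
{\bf horizontal disc} of radius $r$ centered at $m$ is a graph $v^-=\psi(v^+)$ through $m$,
where $\psi$ is $C^1$ on the square $\{|v^+-m^+|<r\}$ and $|D\psi|\le\frac12$.
{\bf Vertical discs} are defined by exchanging $+$ and $-$; they are the images of
horizontal discs under $R$. The {\bf good region} is $G=\{|\cos x|\ge\frac34\}$.

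\begin{lemma}\label{l.point}
For $p\in\mathcal R$, some forward iterate of $W^u(p)$ contains a horizontal disc whose
center $m$ satisfies $g^n(m)\in G$ for all $n\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: an adapted curve.} Take a plane $\Pi$ transverse to $E^s_p$ and close to the
span of $e_u$ and $e_a$. By \eqref{e.Dg} and \eqref{e.cone}, for every $n\ge1$ the plane
$Dg^n(p)\Pi$ contains a vector with $v_u=1$ and $|v-e_u|\le\frac12$, and its bivector
satisfies $|\omega_*|\le\frac12\|\omega\|$. Since $\Pi$ is the graph of a linear map
$E^u_p\to E^s_p$, the angle between $Dg^n(p)\Pi$ and $Dg^n(p)E^u_p$ tends to zero. So for
large $n$ the plane $Dg^n(p)E^u_p$ contains a vector with $v_u=1$ and $|v-e_u|<1$, and its
bivector lies in $\K$.

Take a short arc in the surface $g^n(W^u(p))$, passing through $g^n(p)$ in the direction
$v$, and equip it with the unit tangent bivectors of the surface. The surface is $C^2$, so
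this is a framed curve. By lemma \ref{l.adapted}, some further iterate of $W^u(p)$ contains
an adapted curve $(\gamma,\omega)$ of length $2\pi$, framed by the tangent planes of that
iterate.

\emph{Step 2: horizontal tangent planes.} By lemma \ref{l.B} and \eqref{e.freeze}, there is
$t$ such that the first coefficient of $M(\gamma(t))\omega(t)$ has modulus at least $N/3$,
while the other five are $O(1)$. Thus, coefficient by coefficient,
\[
\tilde\omega(\tau(t))=\pm\, e_u\wedge e_a+O(1/N).
\]
Since $\Lip(\tilde\omega)\le N^{-3}$, the same estimate holds on a subarc $\gamma_0$ of
$\tilde\gamma$ of length $2\pi$. Along $\gamma_0$, the tangent planes to the corresponding
iterate of $W^u(p)$ are therefore graphs of slope $O(1/N)$ over the $(u,a)$-plane. Hence
every point of $\gamma_0$ is the center of a small horizontal disc in this iterate.

\emph{Step 3: staying in $G$.} Along an adapted curve, $x$ moves with speed
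$1+O(N^{-3})$. Also, $G$ contains all points with $\operatorname{dist}(x,\pi\Z)\le0.7$. So
an adapted curve of length $2\pi$ has a subarc of length $1$ inside $G$, and the image of
this subarc contains an adapted curve of length $2\pi$. Starting from $\gamma_0$, we obtain
compact arcs $\gamma_n$ with $\gamma_{n+1}\subset g(\gamma_n\cap G)$. Take $m$ in the nested
intersection $\bigcap_{n\ge0}g^{-n}(\gamma_n)$.
\end{proof}

\begin{lemma}\label{l.grow}
If $D$ is a horizontal disc of radius $r\le\frac18$ centered at $m\in G$, then $g(D)$
contains a horizontal disc of radius $Nr/5$ centered at $g(m)$.
\end{lemma}

\begin{proof}
On $D$ we have $|x-x(m)|\le\frac14$, so $|\cos x|\ge\frac12$ and $|\Omega|\ge N/2-2$. Let
$v$ be tangent to $D$ with $|v^+|=1$, so that $|v^-|\le\frac12$. Either $|v_u|\ge\frac12$ or
$|v_u+v_a|\ge\frac12$. In both cases \eqref{e.DF} gives, for $\U_N$ small,
\[
|(Dg\,v)^+|\ge N/5,\qquad |(Dg\,v)^-|\le3.
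\]
Let $D$ be the graph of $\psi$. Then $\Phi(\zeta)=g(\zeta,\psi(\zeta))^+$ is a local
diffeomorphism which expands every vector by at least $N/5$. A segment of length less than
$Nr/5$ starting at $g(m)^+$ lifts under $\Phi$ to a path starting at $m^+$, because the lift
is too short to reach the boundary of the square. These lifts define a $C^1$ right inverse
$\Psi$ of $\Phi$ on the square of radius $Nr/5$ around $g(m)^+$, with $|D\Psi|\le5/N$. So
$g(D)$ contains the graph of $\zeta\mapsto g\big(\Psi(\zeta),\psi(\Psi(\zeta))\big)^-$, whose
slope is at most $15/N\le\frac12$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p.intersect}]
Start with the disc of lemma \ref{l.point} and apply lemma \ref{l.grow} along the orbit of
its center. We obtain discs with radii $r_{n+1}=\frac N5\min\{r_n,\frac18\}$, and these
radii are eventually equal to $N/40\ge10$. So for all large $n$, the surface $g^n(W^u(p))$
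contains a horizontal disc of radius $10$, say the graph of $\psi_1$ centered at $m_1$. By
symmetry, $g^{-n}(W^s(q))$ contains a vertical disc of radius $10$, say the graph of $\psi_2$
centered at $m_2$.

By \eqref{e.lattice} we can choose the lifts so that $|m_1-m_2|\le4$. Then
$(v^+,v^-)\mapsto(\psi_2(v^-),\psi_1(v^+))$ is a $\frac12$-contraction of the box
$\{|v^+-m_1^+|\le8,\ |v^--m_2^-|\le8\}$ into itself. Its fixed point lies on both discs. The
intersection is transverse because both slopes are at most $\frac12$.
\end{proof}

\section{Stable ergodicity and the Bernoulli property}\label{s.hopf}

We now prove the main theorem by the usual Hopf argument. Let $g\in\U_N$ and $k\ge1$. By
item 4 of theorem \ref{t.pesin}, it is enough to show that $h=g^k$ is ergodic. For a
continuous function $\varphi:\T^4\to\R$, put
\[
\varphi^{\pm}=\limsup_{n\to+\infty}\frac1n\sum_{j=0}^{n-1}\varphi\circ h^{\pm j}.
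\]
These functions are $h$-invariant and agree almost everywhere. Moreover, $\varphi^+$ is
constant on stable manifolds and $\varphi^-$ is constant on unstable manifolds. By item 3
there are $p\in\mathcal R$ and $c\in\R$ such that $\varphi^+=\varphi^-=c$ almost everywhere
on $W^u(p)$. By invariance,
\begin{equation}\label{e.hopf}
\varphi^+=c\quad\text{almost everywhere on }h^n(W^u(p)),\text{ for every }n.
\end{equation}

Suppose that $\{\varphi^+\ne c\}$ has positive volume. Then it contains a compact subset
$Y$ of a Pesin block with $Leb(Y)>0$. Replacing $Y$ by the support of $Leb|_Y$, we may assume
that every ball centered in $Y$ meets $Y$ in positive volume. Choose $q\in Y$ whose forward
$h$-orbit returns to $Y$ infinitely often. By proposition \ref{p.intersect}, some
$h$-iterate of $W^u(p)$ meets $W^s(q)$ transversely. Iterating up to a large return time and
using item 1, we find $q'\in Y$ and a disc $D$, contained in an $h$-iterate of $W^u(p)$,
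which crosses $W^s_{loc}(q')$ transversely at an interior point.

By item 2, the local stable discs of all points of $Y$ in a small ball around $q'$ also
cross $D$ transversely. Slice this ball by planes parallel to $E^u_{q'}$; if the ball is
small, the slices are transverse to those discs. By Fubini's theorem, one slice meets $Y$ in
a set of positive area. The stable holonomy carries this set to a subset of $D$ of positive
area, on which $\varphi^+\ne c$. This contradicts \eqref{e.hopf}.

Hence $\varphi^+$ is constant almost everywhere for every continuous $\varphi$, and $h$ is
ergodic. \qed

\section{Proof of proposition \ref{p.exponents}}\label{s.exponents}

Let $M_n(p)=L^{-n}\wedge^2Dg^n(p)$, and define
\[
Z_n=\sup\int_I\|M_n(\gamma(t))\omega(t)\|^{-1/3}dt,
\]
where the supremum is over all adapted curves of length at most $1$. We claim that
$Z_n\le\rho^n$, where $\rho=C_0N^{-1/3}$ and $C_0$ is an absolute constant.

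Clearly $Z_0\le1$. For the inductive step, take such a curve. By the definition of its
image,
\begin{equation}\label{e.product}
\|M_{n+1}(\gamma(t))\omega(t)\|=
\|M(\gamma(t))\omega(t)\|\cdot\|M_n(\tilde\gamma(\tau(t)))\tilde\omega(\tau(t))\|.
\end{equation}
Cover $I$ by consecutive intervals $J$ of length $1/(2L)$, with total length at most $2$.
For $t\in J\cap I$ and $t'\in J$, estimate \eqref{e.freeze} and the first claim of lemma
\ref{l.B} give $\|M(\gamma(t))\omega(t)\|\ge\frac18\|B(t'+a^0)\omega^0\|$. Raising this to
the power $-1/3$ and averaging over $t'$, we get
\[
\|M(\gamma(t))\omega(t)\|^{-1/3}\le4L\int_J\|B(t'+a^0)\omega^0\|^{-1/3}dt'.
\]
On the other hand, $L/2\le\tau'\le2L$. So the image of the piece over $J\cap I$ is an
adapted curve of length at most $1$, and a change of variables gives
\[
\int_{J\cap I}\|M_n(\tilde\gamma(\tau(t)))\tilde\omega(\tau(t))\|^{-1/3}dt\le\frac2L\,Z_n.
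\]
Insert these two bounds in \eqref{e.product} and sum over $J$. By the last claim of lemma
\ref{l.B},
\[
\int_I\|M_{n+1}(\gamma(t))\omega(t)\|^{-1/3}dt
\le8Z_n\int_0^{2\pi}\|B(x)\omega^0\|^{-1/3}dx\le C_0N^{-1/3}Z_n.
\]
This proves the claim.

Every unit segment parallel to $e_u$, framed by the constant bivector $e_u\wedge e_a$, is
adapted. So the function
\[
p\mapsto\sum_{n\ge0}(2\rho)^{-n}\|M_n(p)(e_u\wedge e_a)\|^{-1/3}
\]
is integrable on each such segment. By Fubini's theorem it is finite almost everywhere. Thus
for almost every $p$ we have $\|M_n(p)\|\ge(2\rho)^{-3n}$ for all large $n$, which implies
\[
\chi_1+\chi_2\ge\log L+\log N-\log(8C_0^3).
\]
By \eqref{e.Dg}, $\chi_1\le\log(2L)$. Therefore $\chi_2\ge\log N-C$, with
$C=\log(16C_0^3)$. By symmetry the same bound holds for the second exponent of $g^{-1}$,
which is $-\chi_3$. \qed

\end{document}
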